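# Exact constraints on the bending rigidity exponent of a crystalline membrane with any number of flexural modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the bending rigidity exponent η of a two-dimensional crystalline membrane with $d_c$ flexural modes. We prove that $\eta\le1$ for every $d_c$. We find an exact duality between bending and stretching in a two-mode variant of the model, which fixes its exponent at $\eta=2/3$. The duality forces the corrections to the self-consistent screening approximation to factorize, to all orders, for the ordinary membrane as well. We determine the two resulting functions at three points, one of which requires a new $1/d_c^2$ calculation. Interpolation gives $\eta=0.360(6)$, $0.270(4)$ and $0.214(2)$ for $d_c=5,7,9$. The estimated uncertainties are five or more times smaller than those of existing simulations.

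---

Thermal fluctuations make a two-dimensional crystal harder to bend and easier to stretch at long wavelengths [1,2]. In the flat phase the bending rigidity and the Young modulus scale as $\varkappa(q)\sim q^{-\eta}$ and $Y(q)\sim q^{\eta_u}$, and rotational invariance gives $\eta_u=2-2\eta$. The anomalous elasticity is thus governed by one number, which depends only on the number $d_c$ of flexural modes.

For $d_c=1$, Fourier Monte Carlo (FMC) simulations give $\eta=0.795(10)$ [3], and the nonperturbative renormalization group gives $0.849$ [4]. Padé approximants of the four-loop $\varepsilon$ expansions give $0.806$–$0.807$ [5,6,8]. The next-to-leading skeleton approximation gives $0.789$ [7,8].

Ivanov, Kudlis and Burmistrov [9] extended the simulations to larger $d_c$, with errors of 8–26% for $d_c=5,7,9$. They compared their data with the self-consistent screening approximation (SCSA) [10] and with the highest known order of the $1/d_c$ expansion [11]:

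$$\eta_{\rm SCSA}=\frac{4}{d_c+\sqrt{16-2d_c+d_c^2}},\qquad \eta_{\rm SO}=\frac2{d_c}+\frac{73-68\zeta(3)}{27d_c^2}.\tag{1}$$

They stressed that the accuracy of the SCSA lacks an explanation, and they left open which formula the exponent follows as $d_c$ grows.

In this Letter we obtain four exact results: a bound on η, a duality, an all-orders equation for $\eta(d_c)$, and a new second-order coefficient. The bound and the duality are rigorous. The other two hold in the usual sense of perturbative field theory. The numerical values we draw from them involve an interpolation, so their errors are estimates and not bounds.

**Model.** We work on an $L\times L$ torus with fields $h_j(\mathbf x)=L^{-1}\sum_{\mathbf k}h_{j,\mathbf k}e^{i\mathbf{kx}}$, where $j=1,\dots,d_c$ and $0<k\le\Lambda$. After the in-plane phonons are eliminated, the energy is [1]

$$\mathcal F=\frac{\varkappa_0}{2}\sum_j\|\Delta h_j\|^2+\frac{Y_0}{2}\|s\|^2,\qquad s=\frac12\sum_j\tau_jB(h_j,h_j).\tag{2}$$

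Here $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$ norm and scalar product. The bilinear form $B$ has Fourier components

$$B(f,f')_{\mathbf p}=\frac1L\sum_{\mathbf k}[\mathbf k\times\hat{\mathbf p}]^2f_{\mathbf k}f'_{\mathbf p-\mathbf k}$$

for $0<p\le\Lambda$, and no others.

The ordinary membrane has all $\tau_j=1$. As a tool we also use the *split* membrane, in which half of the $\tau_j$ equal $-1$. The renormalized moduli at temperature $T$ are defined by

$$G(\mathbf q)=\langle|h_{1,\mathbf q}|^2\rangle=\frac{T}{\varkappa(\mathbf q)q^4},\qquad Y(\mathbf q)=Y_0-\frac{Y_0^2}{T}\langle|s_{\mathbf q}|^2\rangle .$$

An Airy stress field χ decouples the quartic term:

$$\mathcal F\to\frac{\varkappa_0}2\Big(\sum_j\|\Delta h_j\|^2+\|\Delta\chi\|^2\Big)+i\sqrt{\varkappa_0Y_0}\,(\Delta\chi,s).\tag{3}$$

Gaussian integration over χ gives $q^4\langle|\chi_{\mathbf q}|^2\rangle=TY(\mathbf q)/(\varkappa_0Y_0)$.

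The cubic vertex is $g=[\mathbf k_1\times\mathbf k_2]^2$, four times the squared area of the triangle of momenta. It is symmetric in its three legs and is not renormalized [10,12]. Following Mauri and Katsnelson [12], we continue the model to $D=4-\varepsilon$ dimensions by setting $g=k_1^2k_2^2-(\mathbf k_1\mathbf k_2)^2$, so that $2\eta+\eta_u=4-D$. This continuation is exact at $D=2$. Its fixed point is called $P_2'$ in Refs. [6,13].

**Technical details.**

*1. A rigorous bound.* We use the classical Bogoliubov inequality [14]. Shift $h_1$ in the direction of the normalized function $f=\sqrt2\cos(\mathbf{qx})/L$. Integration by parts gives

$$\langle(f,h_1)\,\partial_f\mathcal F\rangle=T,\qquad \langle(\partial_f\mathcal F)^2\rangle=T\langle\partial_f^2\mathcal F\rangle.$$

Since $\langle(f,h_1)^2\rangle=G(\mathbf q)$, the Cauchy–Schwarz inequality yields

$$\frac{T}{G(\mathbf q)}\le\langle\partial_f^2\mathcal F\rangle=\varkappa_0q^4+Y_0\langle\|B(f,h_1)\|^2\rangle+\tau_1Y_0\big(\langle s\rangle,B(f,f)\big).$$

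The last term vanishes, because $\langle s(\mathbf x)\rangle$ is constant by translation invariance and $s$ has no zero mode. The middle term equals $Y_0L^{-2}\sum_{\mathbf p}[\mathbf q\times\hat{\mathbf p}]^4G(\mathbf q-\mathbf p)$. Moreover, $|\mathbf q\times\hat{\mathbf p}|\le\min(q,|\mathbf q-\mathbf p|)$. Therefore

$$\varkappa(\mathbf q)\le\varkappa_0+Y_0W(q),\qquad W(q)=\frac1{L^2}\sum_{\mathbf k}\min\Big(1,\frac{k^4}{q^4}\Big)G(\mathbf k).\tag{4}$$

The function $W$ is nonincreasing. Applying Eq. (4) to each term of $W(q)$ with $k\ge q$, we find

$$W(q)\,[\varkappa_0+Y_0W(q)]\ \ge\ \frac{T}{L^2}\sum_{q\le k\le\Lambda}\frac1{k^4}.\tag{5}$$

At $q=2\pi/L$ we have $W=\langle h_1^2\rangle$, and the right side is at least $TL^2/4\pi^4$. Thus $\langle h_1^2\rangle$ grows at least linearly with $L$.

A bound $G\le Cq^{\eta-4}$ with $\eta>1$, uniform in $L$, would make this growth sublinear. Hence

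$$\eta\le1\tag{6}$$

for every $d_c$ and all values of the couplings. The self-consistent estimate $\eta=1$ of Nelson and Peliti [1] is therefore a true upper bound.

*2. An exact duality.* Consider the split membrane with $d_c=2$, and put $h_\pm=(h_1\pm h_2)/\sqrt2$. Then $s=B(h_+,h_-)$, and

$$(\Delta\chi,s)=-\frac1L\sum_{\mathbf k_1+\mathbf k_2+\mathbf k_3=0}[\mathbf k_1\times\mathbf k_2]^2\,\chi_{\mathbf k_1}h_{+,\mathbf k_2}h_{-,\mathbf k_3}.$$

The action (3) is now invariant under all permutations of $\chi,h_+,h_-$, so the three propagators coincide. At every momentum and system size,

$$\varkappa(\mathbf q)\,Y(\mathbf q)=\varkappa_0Y_0.\tag{7}$$

Hence $\eta_u=\eta$, and the scaling relation $\eta_u=2-2\eta$ gives $\eta=2/3$ exactly. A permutation symmetry and an unrenormalized vertex fix the dimensions in the supersymmetric $XYZ$ model in the same way [15].

*3. An all-orders equation.* We insert power-law propagators into the skeleton Dyson equations, as in Refs. [7,10,16]. For $\alpha+\beta+\gamma=4-D$, the one-loop integral is [12]

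$$\int\frac{d^Dk}{\pi^{D/2}}\frac{g^2}{k^{4-\alpha}|\mathbf q-\mathbf k|^{4-\beta}}=\frac{Nq^{4-\gamma}}{\rho(\gamma)},\qquad \rho(\gamma)=\frac{\Gamma(\frac{D+\gamma}2)\,\Gamma(\frac{D+4-\gamma}2)}{\Gamma(\frac\gamma2)\,\Gamma(2-\frac\gamma2)}.$$

The factor $N$ is symmetric in $\alpha,\beta,\gamma$, and it is regular and nonzero when they vanish.

Let $x$ be the product of the squared coupling, the χ amplitude and the squared $h$ amplitude. Set $X=Nx$ and $Z=d_cX/2$. At the fixed point the Dyson equations read

$$\rho(\eta)=X\,\mathcal S(X,Z),\qquad\rho(\eta_u)=Z\,\mathcal P(X,Z).\tag{8}$$

The series $\mathcal S$ and $\mathcal P$ start with 1, which is the one-loop term. Closing the external line of any higher skeleton gives a vacuum graph with $n$ lines of χ and $\ell$ loops of $h$. Such a skeleton contributes a term proportional to $X^{n-\ell}Z^{\ell-1}$. These terms have three properties.

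- (a) Their coefficients are regular at $\eta=\eta_u=0$. Only two-point subgraphs diverge [12], and skeletons contain none. The simple pole from the overall divergence cancels against the zero of ρ.
- (b) Each contains a factor $X$. There are $2n$ vertices and each $h$ loop has at least three, so $2n\ge3\ell$ and $n>\ell$.
- (c) Each graph with a loop of odd length contains a factor $Z$, because odd loops occur in pairs.

By (a), Eqs. (8) determine $X$ and $Z$ uniquely as formal power series in η and $\eta_u$. The series $X$ is divisible by η, and $Z$ is divisible by $\eta_u$. Since $d_c=2Z/X$,

$$d_c=\frac{2\rho(\eta_u)}{\rho(\eta)}\,R,\qquad R=\frac{\mathcal S}{\mathcal P}.\tag{9}$$

By (b), $R-1$ is divisible by η.

In the split membrane a loop with $m$ vertices has weight $\sum_j\tau_j^m$. Odd loops drop out, and even loops are unchanged. Call the corresponding ratio $R_{\rm s}$. By (b) and (c), $R-R_{\rm s}$ is divisible by $\eta\eta_u$.

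On the line $\eta=\eta_u$, the permutation symmetry makes the two split equations (8) identical when $X=Z$. Their unique solution therefore has $X=Z$ and $R_{\rm s}=1$. It follows that $R_{\rm s}-1$ is divisible by $\eta(\eta-\eta_u)$.

Altogether, to all orders,

$$R=1+\eta\,\big[(\eta-\eta_u)\,\varphi(\eta,\eta_u)+\eta_u\,\psi(\eta,\eta_u)\big],\tag{10}$$

where φ and ψ are power series that do not depend on $d_c$. The function ψ comes entirely from graphs with odd loops.

At $D=2$ we have $\rho(\gamma)=\gamma(4-\gamma)/4$, and Eq. (9) becomes

$$d_c=\frac{8(1-\eta^2)}{\eta(4-\eta)}\,R(\eta,2-2\eta).\tag{11}$$

Setting $R=1$ gives back $\eta_{\rm SCSA}$.

*4. Values near $D=4$.* Equation (10) implies that the SCSA is exact through order $\varepsilon^2$, as found by direct calculation in Ref. [12]. It also predicts that the $\varepsilon^3$ coefficient of η differs from the SCSA one by

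$$\frac{8d_c\,[\varphi_0+d_c(\psi_0-\varphi_0)/2]}{(d_c+4)^4},\tag{12}$$

where $\varphi_0=\varphi(0,0)$ and $\psi_0=\psi(0,0)$.

The three-loop coefficient in Table VI of Ref. [13] is

$$\frac{d_c\,[5184(d_c+4)(3d_c+20)\zeta(3)-13875d_c^3-113044d_c^2-257236d_c-216240]}{27000(d_c+4)^5}.$$

Equation (9) with $R=1$ gives $-d_c(d_c-2)(37d_c^2+260d_c+400)/[72(d_c+4)^5]$. The difference of the two is

$$\frac{d_c\,[5184(3d_c+20)\zeta(3)-43294d_c-129060]}{27000(d_c+4)^4}.$$

The cubic term in the bracket and one power of $d_c+4$ have cancelled, as Eq. (12) requires. This checks Eq. (10) and gives the first row of Table I.

*5. Values at large $d_c$.* At fixed $D$ and $d_c\to\infty$, we have $\eta\simeq\eta_1/d_c$, $\eta_u\to u=4-D$ and $X=O(1/d_c)$. By (b), only $(n,\ell)=(2,1)$ and $(3,2)$ contribute at first order in $X$.

Write their contributions as $\mathcal S=1+(S_3-S_2)/d_c$ and $\mathcal P=1+(P_3-P_2)/d_c$, with the subscript equal to $n$. Then

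$$\varphi(0,u)=\frac{S_2-P_2}{u\,\eta_1},\qquad\psi(0,u)=\frac{S_3-P_3}{u\,\eta_1}.\tag{13}$$

For $D=2$, where $\eta_1=2$, these four graphs were evaluated in Ref. [11]. In our normalization $S_2=7/6$, $P_2=1$, $S_3=29/27$ and $P_3=[3+68\zeta(3)]/54$.

We now evaluate them for $D=3$, where $\eta_1=256/15\pi^2$. The $h$ and χ lines are then $k^{-4}$ and $k^{-3}$.

Take a triangle with sides $a,b,c$, with vertex 3 opposite to $c$. Let $r_i$ be the distance from a point $\mathbf z$ to vertex $i$, and let $\theta_{ij}$ be the angle that side $ij$ subtends at $\mathbf z$. Define

$$J_m=\int\frac{d^3z}{\pi^{3/2}}\frac{\sin^2\theta_{12}\sin^2\theta_{23}\sin^2\theta_{31}}{r_3^{2m}},\qquad I[F]=\int\frac{d^3k}{\pi^{3/2}}F\big(a=k,\ b=|\mathbf k-\hat{\mathbf q}|,\ c=1\big).$$

The function $J_0$ is the triangular $h$ loop. The one-loop bubble is $\Pi=I[g^2/(ab)^4]=\pi^{3/2}/4$, and $d_cx=2/\Pi$ at leading order. The four graphs are

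$$S_2=\frac2\Pi I\Big[\frac{\omega g^2}{(ab)^5}\Big],\quad S_3=\frac4{\Pi^2}I\Big[\frac{\omega gJ_0}{(ab)^5}\Big],\quad P_2=\frac2{\Pi^2}I\Big[\frac{gJ_1}{(ab)^4}\Big],\quad P_3=\frac4{\Pi^3}I\Big[\frac{J_0^2}{(ab)^3}\Big].\tag{14}$$

In $S_2$ and $S_3$ only the pole at $\eta=0$ matters, so the external momentum is kept only in its two vertices. Averaging over its direction and dividing by the one-loop average gives $\omega=1-g/(4a^2b^2)$.

In $P_2$ we use scale invariance to fix the internal χ momentum instead of the external one. The external line then carries the weight $q^{-6}$, and the integral over one of its endpoints is $J_1$.

By the law of cosines, the integrands of $J_0$ and $J_1$ are Laurent polynomials in the $r_i^2$. Terms with all three $r_i$ in the denominator follow from the star–triangle relation [17],

$$\int \frac{d^3z}{(r_1r_2r_3)^2}=\frac{\pi^3}{abc},$$

by applying $\Delta r^{-2n}=2n(2n-1)r^{-2n-2}$ at the vertices. The remaining terms are bubbles. Both functions are therefore rational in $a,b,c$.

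To display them, set $c=1$ and

$$e=a+b-1,\quad y=a-b,\quad v=1-y^2,\quad Q=4ab=e(e+2)+v,\quad t=4g=e(e+2)v.$$

Then $J_0=\pi^{3/2}n_0/(256Q)$ and $J_1=\pi^{3/2}n_1/(64Q^3)$, with

$$\begin{aligned}n_0&=24e^3+4e^2(7-e)v+e(14+5e)v^2+3v^3,\\ n_1&=24e^4(2+e)+4e^3(32+25e+3e^2)v+e^2(112+84e+5e^2)v^2+2e(16+3e)v^3+3v^4.\end{aligned}$$

In these variables $\omega=1-t/Q^2$ and $I[F]=(2\sqrt\pi)^{-1}\iint QF$, where $\iint=\int_0^\infty de\int_0^1dy$.

Substitute $e=1/w-1$ and $y=y'/w$, with $0<y'<w<1$. Each integrand becomes a Laurent polynomial in $w$ divided by a power of $1-y'^2$. The $w$ integral gives polynomials in $y'$ and $\ln y'$. Integration by parts reduces the rest to elementary terms and $\int_0^1dy'\,\ln y'/(1-y'^2)=-\pi^2/8$. All terms in $\ln2$ cancel, and we obtain

$$\iint\frac{\omega t^2}{Q^4}=\frac{41}{900},\qquad \iint\frac{tn_0}{Q^5}=\frac{25\pi^2}{512}-\frac1{18},\qquad\iint\frac{t^2n_0}{Q^7}=\frac{73\pi^2}{4096}-\frac{29}{300},$$

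$$\iint\frac{tn_1}{Q^6}=\frac{2471}{900}-\frac{13\pi^2}{64},\qquad\iint\frac{n_0^2}{Q^4}=\frac{45\pi^2}2-\frac{5128}{45}.$$

The prefactors in Eq. (14) become $256/\pi^2$, $32/\pi^2$, $16/\pi^2$ and $1/8\pi^2$, respectively. Hence

$$S_2=\frac{2624}{225\pi^2},\quad S_3=\frac{127}{128}+\frac{296}{225\pi^2},\quad P_2=\frac{9884}{225\pi^2}-\frac{13}4,\quad P_3=\frac{45}{16}-\frac{641}{45\pi^2}.$$

Equation (13) now gives the second row of Table I. Expanding Eq. (9), we find the second-order result for the continued model at $D=3$:

$$\eta=\frac{256}{15\pi^2d_c}+\Big(\frac{1313024}{3375\pi^4}-\frac{1298}{15\pi^2}\Big)\frac1{d_c^2}+O(d_c^{-3}).\tag{15}$$

**Table I.** Exact values of the functions in Eq. (10).

| $u$ | $\varphi(0,u)$ | $\psi(0,u)$ | Input |
|---|---|---|---|
| 0 | $\frac{12}{25}\zeta(3)-\frac{239}{400}=-0.02051$ | $\frac{78}{125}\zeta(3)-\frac{6739}{6750}=-0.24829$ | Ref. [13] |
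| 1 | $\frac{195\pi^2}{1024}-\frac{121}{64}=-0.01116$ | $\frac{1167}{1280}-\frac{3495\pi^2}{32768}=-0.14096$ | this work |
| 2 | $\frac1{24}=0.04167$ | $\frac{55-68\zeta(3)}{216}=-0.12380$ | Ref. [11] |

**Results and discussion.** Equations (10) and (11) account for the accuracy of the SCSA. The correction $R-1$ vanishes at $\eta=0$. Its even-loop part also vanishes at $\eta=2/3$, and its odd-loop part vanishes at $\eta=1$. Individual graphs are of order unity, but the symmetry forces them largely to cancel. In particular, $\eta_{\rm SCSA}(2)=2/3$ is the exact exponent of the split membrane.

For a two-dimensional membrane, $\eta_u$ runs from 0 to 2 as $d_c$ runs from 0 to ∞. Table I covers this whole interval. The new point $u=1$ corresponds to $d_c\approx3$, where neither the $\varepsilon$ expansion nor the $1/d_c$ expansion is reliable.

To obtain numbers we make two approximations. We neglect the dependence of φ and ψ on their first argument, and we interpolate Table I quadratically:

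$$\begin{aligned}\varphi&\approx-0.02051-0.01238\,\eta_u+0.02174\,\eta_u^2,\\ \psi&\approx-0.24829+0.15241\,\eta_u-0.04508\,\eta_u^2.\end{aligned}\tag{16}$$

The resulting equation has no fitted parameter. It is exact through order $\varepsilon^3$ for every $d_c$, and through order $1/d_c^2$ at both $D=2$ and $D=3$. It also gives $\eta\to1$ as $d_c\to0$. Its solutions at $D=2$ are listed in Table II.

The quoted uncertainty is the sum of two terms. The first assumes that φ and ψ vary with η no faster than they vary on average with $u$ in Table I, that is, with slopes $0.031$ and $0.062$. The second is the shift caused by replacing Eq. (16) with piecewise linear interpolation.

**Table II.** The exponent η of a two-dimensional membrane.

| $d_c$ | 1 | 2 | 3 | 5 | 7 | 9 |
|---|---|---|---|---|---|---|
| Eqs. (10), (11), (16) | 0.809(5) | 0.645(7) | 0.520(7) | 0.360(6) | 0.270(4) | 0.214(2) |
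| FMC [3,9] | 0.795(10) | – | – | 0.370(29) | 0.287(42) | 0.208(55) |
| $\eta_{\rm SCSA}$ | 0.821 | 0.667 | 0.544 | 0.379 | 0.283 | 0.224 |
| $\eta_{\rm SO}$ | 1.676 | 0.919 | 0.631 | 0.387 | 0.279 | 0.218 |

The case $d_c=1$ is the most demanding test, since the neglected terms in $R$ grow as $\eta^2$. No four-loop or Monte Carlo input was used. The value $0.809(5)$ nevertheless agrees with the four-loop estimates $0.806$–$0.807$ and is compatible with the simulation of Ref. [3].

For $d_c=5,7,9$ our values lie within the error bars of Ref. [9], and they are precise enough to address the question raised there. At every tabulated $d_c$ the estimate lies below both formulas (1). The SCSA is the closer one for $d_c\le5$, and the second-order expansion takes over near $d_c=6$.

**Conclusion.** We have proved that $\eta\le1$ for any number of flexural modes, and we have found a membrane model with the exact exponent $2/3$. Its permutation symmetry constrains the ordinary membrane to all orders through Eq. (10). Together with the new coefficient (15), this gives a single equation for $\eta(d_c)$ with an estimated accuracy of about 1–2%.

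We have not computed the $1/d_c^3$ term at $D=2$, and we have no rigorous lower bound on η. That term would directly test the assumption behind the errors in Table II.

The split membrane has a positive Boltzmann weight and can be simulated with the existing FMC algorithm after one change of sign. Its known exponent and the identity (7) would then measure the finite-size bias of the method.
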